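\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Mp{M^{(\alpha)}_p(x)}
\newcommand\dd{\,\mathrm d}
\newcommand\err{\mathcal E}
\renewcommand\Re{\operatorname{Re}}

\title{A short proof of the local law for intermediate prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\alpha\in(0,1)$, let $P^{(\alpha)}(n)$ be the $\lceil\alpha\Omega(n)\rceil$-th smallest prime factor of $n$, counted with multiplicity. McNew, Pollack and Singha Roy determined the asymptotic number of $n\le x$ with $P^{(\alpha)}(n)=p$. We give a short proof of their theorem, for every $\alpha$ and throughout their range of $p$, with somewhat smaller error terms. The only arithmetic inputs are the prime number theorem and Mertens' estimates.
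\end{abstract}

\maketitle

\section{Introduction}

Write an integer $n>1$ as $n=p_1p_2\cdots p_{\Omega(n)}$, with the primes in nondecreasing order. Given $\alpha\in(0,1)$, its \emph{$\alpha$-positioned prime factor} is $P^{(\alpha)}(n)\coloneqq p_{\lceil\alpha\Omega(n)\rceil}$, and its \emph{middle prime factor} is $P^{(1/2)}(n)$. De Koninck and Luca \cite{DKL} estimated the reciprocal sum of the middle prime factors (defined there without multiplicity), and De Koninck, Doyon and Ouellet \cite{DKDO} established a Gaussian law for the doubly logarithmic size of the $\alpha$-positioned factor. Our subject is the finer statistic
\[
\Mp\coloneqq\#\{1<n\le x: P^{(\alpha)}(n)=p\}.
\]

McNew, Pollack and Singha Roy \cite[Theorems 2.1 and 2.2]{MPS} found its asymptotic behavior, which changes form when $\log\log p/\log\log x$ crosses a critical value. They factor $n=ApB$, where the primes in $A$ are at most $p$ and those in $B$ are at least $p$. After discarding the $n$ with too many prime factors, they count the $B$ by one of two theorems of Alladi \cite{Alladi}, according to the size of $p$. They sum over $A$ using a theorem of Lichtman \cite{Lichtman} and an extension of it, and they isolate the dominant values of $\Omega(n)$ by Norton's bounds for Poisson tails \cite{Norton}.

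Along similar lines, Rotg\'e \cite{Rotge} sharpened the case $\alpha=\frac12$ when $\log\log p\asymp\log\log x$. He obtained a relative error $O(1/\log\log x)$ away from the critical value, and he also described the transition itself. Closest to our treatment is the paper of Rotg\'e and Tenenbaum \cite{RT} on the mean value of $\log P^{(1/2)}(n)$. They too restrict $\Omega(n)$ and appeal to Alladi, but they keep Taylor coefficients in exact form and later recombine them into one contour integral. We borrow that integral in Section \ref{sec:middle}.

Here we prove both theorems of \cite{MPS} without any of these auxiliary results, and without ever restricting $\Omega(n)$. The main step, Proposition \ref{prop:reduction}, replaces $\Mp$ by a sum of products of Taylor coefficients. Its error terms, over all $A$ and all values of $\Omega(n)$, add up to a single Euler product. For this a weak estimate for the $B$ suffices, and we derive one directly from the prime number theorem, with no case distinction on the size of $p$. The two ranges in the theorems then correspond to a saddle point and a pole. Rational and irrational $\alpha$ are handled together, and are distinguished only by the choice of one integer at the end.

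\section{Results}

Let $\log_k$ be the $k$-fold iterated logarithm. Following \cite{MPS}, we measure $p$ by
\[
\beta\coloneqq\frac{\log_2p}{\log_2x}.
\]
The leading constants involve
\[
\eta(z)\coloneqq e^{\gamma z}\prod_q\Big(1-\frac1q\Big)^z\Big(1-\frac zq\Big)^{-1},\qquad
g(w)\coloneqq\frac{e^{-\gamma w}}{\Gamma(w)},\qquad
\mathfrak S\coloneqq\prod_{q>2}\Big(1+\frac1{q(q-2)}\Big),
\]
where $q$ always runs over primes. We begin with the middle prime factor.

\begin{theorem}\label{thm:middle}
Fix $\epsilon\in(0,\frac15)$, and let the prime $p$ be large in terms of $\epsilon$. If $\frac15+\epsilon<\beta<1-\epsilon$, then
\[
M_p^{(1/2)}(x)=\Big(1+O_\epsilon\Big(\frac1{\log_2x}\Big)\Big)\frac{C_\beta\,x}{p(\log x)^{1-2\sqrt{\beta(1-\beta)}}\sqrt{\log_2x}}.
\]
If $0<\beta<\frac15-\epsilon$, then
\[
M_p^{(1/2)}(x)=\Big(1+O_\epsilon\Big(\frac1{(\log x)^{\epsilon^2}}+\frac1{\log p}\Big)\Big)\frac{C\,x}{p(\log x)^{\frac12-\frac32\beta}}.
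\]
Here, with $s=\sqrt{(1-\beta)/\beta}$,
\[
C_\beta\coloneqq\frac{(1+s)\,\eta(s)\,g(1/s)}{2\sqrt\pi\,(\beta(1-\beta))^{1/4}},\qquad
C\coloneqq\frac{3e^{3\gamma/2}}{4\sqrt\pi}\,\mathfrak S.
\]
\end{theorem}

For general $\alpha$, put
\[
\chi\coloneqq\frac{(1-\alpha)\beta}{\alpha(1-\beta)},\qquad
\nu\coloneqq2^{-1/(1-\alpha)},\qquad
\beta_\alpha\coloneqq\frac1{1+\nu^{-1}(\alpha^{-1}-1)}.
\]
Thus $\beta_\alpha$ is the value of $\beta$ at which $\chi=\nu$, and $\beta_\alpha<\alpha$. For $c>0$, let $\rho_{c,\alpha}$ be the mean value of the sequence $c^{\{(1-\alpha)k\}}$, where braces denote the fractional part. Explicitly, $\rho_{c,\alpha}=\frac1b\sum_{m=0}^{b-1}c^{m/b}$ if $\alpha$ is rational with denominator $b$, and $\rho_{c,\alpha}=\int_0^1c^t\dd t$ if $\alpha$ is irrational. Set
\[
C_{\beta,\alpha}\coloneqq\frac{\chi^{\alpha/2-1}\,\eta(\chi^{\alpha-1})\,g(\chi^\alpha)\,\rho_{\chi,\alpha}}{\sqrt{2\pi\alpha(1-\beta)}},\qquad
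C_\alpha\coloneqq\frac{e^{2\gamma}\,\mathfrak S\,g(\nu^\alpha)\,\rho_{\nu,\alpha}}{2(1-\alpha)}.
\]

\begin{theorem}\label{thm:alpha}
Fix $\epsilon>0$ and $\alpha\in(0,1)$, and let the prime $p$ be large in terms of these. If $\beta_\alpha+\epsilon<\beta<1-\epsilon$, then
\begin{equation}\label{eq:upper}
\Mp=\big(1+O_{\alpha,\epsilon}(E)\big)\frac{C_{\beta,\alpha}\,x}{p(\log x)^{1-(\frac\beta\alpha)^\alpha(\frac{1-\beta}{1-\alpha})^{1-\alpha}}\sqrt{\log_2x}}.
\end{equation}
If $0<\beta<\beta_\alpha-\epsilon$, then
\begin{equation}\label{eq:lower}
\Mp=\Big(1+O_{\alpha,\epsilon}\Big(E+\frac1{\log p}\Big)\Big)\frac{C_\alpha\,x}{p(\log x)^{1-2\beta-2\nu(1-\beta)}}.
\end{equation}
The quantity $E$ depends only on $\alpha$ and $x$, and one may take
\begin{enumerate}
\item[(i)] $E=(\log_2x)^{-1/2}$ for rational $\alpha$;
\item[(ii)] $E=o(1)$, as $x\to\infty$, for every irrational $\alpha$;
\item[(iii)] $E=(\log_3x)^{3/4}(\log_2x)^{-1/4}$ for almost all $\alpha$.
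\end{enumerate}
Moreover, suppose that $\err=\err(x)\to0$. Uniformly for $\epsilon<\beta<1-\epsilon$ and $|\alpha-\beta|<\err$, formula \eqref{eq:upper} holds with $C_{\beta,\beta}$ in place of $C_{\beta,\alpha}$, with $E=\err+(\log_2x)^{-1/2}$, and with an implied constant independent of $\alpha$.
\end{theorem}

Substituting $g(w)=we^{-\gamma w}/\Gamma(1+w)$ puts the four constants in the form printed in \cite{MPS}. Each error term above is bounded by its counterpart there, so our statements contain Theorems 2.1 and 2.2 of that paper.

\subsection*{Notation and conventions}
We write $P^+(n)$ and $P^-(n)$ for the greatest and least prime factors of $n$, where $P^+(1)=1$ and $P^-(1)=\infty$. We abbreviate
\[
L\coloneqq\log_2x,\qquad u\coloneqq\frac{\log x}{\log p},\qquad\text{so that}\qquad \log p=e^{\beta L},\quad u=e^{(1-\beta)L}.
\]
The prime number theorem is used in the form $\sum_{q\le t}\log q=t+O(t/\log^2t)$. A function or sequence is \emph{unimodal} if it is first nondecreasing and then nonincreasing.

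\section{Technical Preparation}

Define
\begin{align*}
\eta_p(z)&\coloneqq(\log p)^{-z}\prod_{q\le p}\Big(1-\frac zq\Big)^{-1},\\
g_p(w)&\coloneqq\frac{(\log p)^w}{\Gamma(w)}\prod_{q<p}\Big(1-\frac1q\Big)^w\prod_{q\ge p}\Big(1-\frac1q\Big)^w\Big(1-\frac wq\Big)^{-1}.
\end{align*}
The function $g_p$ is holomorphic for $|w|<p$, and the only singularity of $\eta_p$ in $|z|<3$ is a simple pole at $2$. For bounded $z,w$ and large $p$, Mertens' product formula gives
\begin{equation}\label{eq:mertens}
\eta_p(z)=\eta(z)\big(1+O(1/\log p)\big),\qquad g_p(w)=g(w)\big(1+O(1/\log p)\big),
\end{equation}
and likewise
\begin{equation}\label{eq:F0}
F_0\coloneqq\prod_{2<q\le p}\Big(1-\frac2q\Big)^{-1}=\tfrac14e^{2\gamma}\mathfrak S\,(\log p)^2\big(1+O(1/\log p)\big).
\end{equation}

Our first lemma concerns the sum
\[
T_w(y)\coloneqq\sum_{\substack{n\le y\\P^-(n)\ge p}}w^{\Omega(n)}.
\]
Estimates of this kind are due to Alladi \cite{Alladi}; see also \cite[\S2]{TW}. The version we need can be proved by the differential equation method of Wirsing and of Levin and Fa\u{\i}nle\u{\i}b (compare \cite[Theorem 1.1]{IK}).

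\begin{lemma}\label{lem:rough}
Fix $R\ge1$, and let $p$ be large in terms of $R$. For $0<|w|=r\le R$ and $y=p^v$ with $v\ge1$,
\[
T_w(y)=\frac y{\log y}\Big(g_p(w)v^w+O_R\big(v^{r-1/2}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $f$ be the completely multiplicative function with $f(q)=w$ for $q\ge p$ and $f(q)=0$ for $q<p$. Put
\[
U(v)\coloneqq\int_1^{p^v}T_w(t)\frac{\mathrm dt}{t^2}=\sum_{m\le y}f(m)\Big(\frac1m-\frac1y\Big).
\]
Its right derivative satisfies $vU'(v)=T_w(y)(\log y)/y$, so our task is to estimate $vU'(v)$.

With $K(t)\coloneqq(1+\log t/\log p)^{-2}$, we have
\[
\log t+\sum_{d\le t}f(d)\Lambda(d)=w(t-1)+O\big(tK(t)\big)\qquad(t\ge1).
\]
This is trivial for $t<p$. For $t\ge p$, the primes contribute $wt+O(p+t/\log^2t)$, and $p\ll tK(t)$. The higher prime powers contribute $O(t^{3/4})$, since $|f(d)|\le d^{1/4}$ once $p\ge R^4$. Insert this estimate in the identity
\[
T_w(y)\log y=\sum_{m\le y}f(m)\Big(\log\frac ym+\sum_{d\le y/m}f(d)\Lambda(d)\Big)
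\]
and divide by $y$. The result is
\begin{equation}\label{eq:ode0}
vU'(v)=wU(v)+O(J),\qquad J\coloneqq\sum_{m\le y}\frac{|f(m)|}mK(y/m).
\end{equation}
Both $|U(v)|$ and $J$ are at most
\begin{equation}\label{eq:trivial}
\sum_{m\le y}\frac{|f(m)|}m\le\prod_{p\le q\le y}\Big(1-\frac rq\Big)^{-1}\ll v^r.
\end{equation}
The case $w=r$ of \eqref{eq:ode0} therefore gives $T_r(y)\ll yv^r/\log y$ for all $y\ge p$.

This bound in turn improves the estimate for $J$. Suppose that $v\ge2$. The terms with $m\le\sqrt y$ contribute $O(v^{r-2})$ to $J$. For an integer $0\le h<\frac12\log y$, the terms with $e^h\le y/m<e^{h+1}$ contribute at most $K(e^h)e^{h+1}T_r(ye^{-h})/y\ll K(e^h)v^r/\log y$. As $\sum_{h\ge0}K(e^h)\ll\log p$, we get $J\ll v^{r-1}$. For $1\le v\le2$ this already follows from \eqref{eq:trivial}. Hence, for $v\ge1$,
\begin{equation}\label{eq:ode}
vU'(v)=wU(v)+O(v^{r-1}),\qquad\text{that is,}\qquad\big(v^{-w}U(v)\big)'\ll v^{r-2-\Re w}.
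\end{equation}

If $\Re w\le r-\frac12$, we integrate from $1$ to $v$. Since $|U(1)|\le1$,
\[
U(v)\ll v^{r-1/2}+\int_1^v(v/t)^{r-1/2}\,t^{r-2}\dd t\ll v^{r-1/2}.
\]
Then $vU'(v)$ and $g_p(w)v^w$ are both $O(v^{r-1/2})$, and the lemma holds.

If $\Re w>r-\frac12$, we integrate from $v$ to $\infty$ instead, and find that $U(v)=\lambda v^w+O(v^{r-1})$ for some $\lambda=\lambda(p,w)$. By \eqref{eq:ode}, it remains to check that $w\lambda=g_p(w)$. For $\sigma>0$, partial summation gives
\[
\sigma^w\sum_{n\ge1}\frac{f(n)}{n^{1+\sigma/\log p}}=\Big(1+\frac\sigma{\log p}\Big)\sigma^{1+w}\int_0^\infty U(v)e^{-\sigma v}\dd v.
\]
Let $\sigma\to0^+$ with $p$ and $w$ fixed. The right side tends to $\lambda\Gamma(1+w)$, because $U(v)-\lambda v^w$ contributes $O_{p,w}(\sigma^{1+\Re w-r})$. The left side tends to $\Gamma(w)g_p(w)$, as we see on comparing its Euler product with that of $\zeta(1+\sigma/\log p)^w\sim((\log p)/\sigma)^w$. Thus $w\lambda=g_p(w)$.
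\end{proof}

The other two lemmas are needed only for Theorem \ref{thm:alpha}. Both rest on the observation that a nonnegative, summable, unimodal sequence $(\omega_k)_{k\in\mathbb Z}$ satisfies
\begin{equation}\label{eq:shift}
\sum_k|\omega_{k-m}-\omega_k|\le2m\max_k\omega_k\qquad(m\ge0).
\end{equation}
An example is the Poisson distribution $\pi_V(n)\coloneqq e^{-V}V^n/n!$, extended by $0$ to $n<0$. Its maximum is $O(V^{-1/2})$ by Stirling's formula. The next statement is a basic form of Poisson approximation (compare \cite{Hwang}).

\begin{lemma}\label{lem:poisson}
Fix $\delta>0$. Suppose that $h$ is holomorphic and $O(1)$ on $|t|\le1+\delta$, and that $V\ge1$. If $h(t)e^{V(t-1)}=\sum_{n\ge0}d_nt^n$, then
\[
d_n\ll V^{-1/2}\qquad\text{and}\qquad\sum_{n\ge0}|d_n-h(1)\pi_V(n)|\ll V^{-1/2}.
\]
In particular, $\sum_n|d_n|\ll1$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $h$ satisfy $h_m\ll(1+\delta)^{-m}$, and $d_n=\sum_mh_m\pi_V(n-m)$. This gives the first bound. The second follows from $h(1)=\sum_mh_m$ and \eqref{eq:shift}.
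\end{proof}

For $c$ in a fixed compact subset of $(0,\infty)$ and a positive integer $H$, put
\[
\theta_k=\theta_k(c)\coloneqq c^{\{(1-\alpha)k\}},\qquad
\Delta_H(c)\coloneqq\sup_{k\in\mathbb Z}\Big|\frac1H\sum_{m=1}^H\theta_{k+m}-\rho_{c,\alpha}\Big|.
\]

\begin{lemma}\label{lem:average}
If $(\omega_k)$ is nonnegative, summable and unimodal, then for every $H\ge1$,
\[
\sum_k\omega_k\theta_k=\big(\rho_{c,\alpha}+O(\Delta_H(c))\big)\sum_k\omega_k+O\big(H\max_k\omega_k\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, replacing $\theta_k$ by $\theta_{k+m}$ changes the left side by $O(m\max_k\omega_k)$. Average over $1\le m\le H$.
\end{proof}

\section{Reduction to Taylor coefficients}

From now on we fix $\epsilon>0$ and assume that
\[
\epsilon\le\alpha\le1-\epsilon,\qquad0<\beta<1-\epsilon,\qquad p\text{ is large in terms of }\epsilon.
\]
For a fixed $\alpha$, the first condition is met by shrinking $\epsilon$. Note that $x>p$ is large as well, and that $u\ge(\log x)^\epsilon$. Unless otherwise indicated, implied constants depend only on $\epsilon$.

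Define $a_j$ and $b_\ell$ by
\[
F(z)\coloneqq\eta_p(z)(\log p)^z=\sum_{j\ge0}a_jz^j,\qquad G(w)\coloneqq g_p(w)u^w=\sum_{\ell\ge0}b_\ell w^\ell.
\]
Thus $a_j$ is the sum of $1/A$ over all $A$ with $P^+(A)\le p$ and $\Omega(A)=j$. If $\Omega(n)=k\ge1$, the numbers of prime factors listed before and after $P^{(\alpha)}(n)$ are
\[
j_k\coloneqq\lceil\alpha k\rceil-1\qquad\text{and}\qquad\ell_k\coloneqq\lfloor(1-\alpha)k\rfloor=k-1-j_k.
\]
We shall use repeatedly that each of these two sequences takes any given value $O(1)$ times.

For every $c>0$, the definitions give
\begin{equation}\label{eq:tilt}
s^{j_k}r^{\ell_k}=\frac1{s\,\theta_k(c)},\qquad\text{where}\quad s=c^{\alpha-1},\quad r=c^\alpha.
\end{equation}
We call $s$ and $r$ the \emph{radii attached to $c$}. By \eqref{eq:tilt}, we may weight the earlier primes by $s$ and the later ones by $r$ at a cost bounded independently of $k$. This is the exponential tilting familiar from the theory of large deviations. We have $(\log p)^su^r=(\log x)^{Q(c)}$, where
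\begin{equation}\label{eq:Q}
Q(c)\coloneqq\beta c^{\alpha-1}+(1-\beta)c^\alpha,\qquad Q'(c)=\alpha(1-\beta)c^{\alpha-2}(c-\chi).
\end{equation}
So $Q$ is least at $c=\chi$, while the series for $F(s)$ converges only if $s<2$, that is, if $c>\nu$. The exponents in the theorems come from the values
\[
Q(\chi)=\Big(\frac\beta\alpha\Big)^\alpha\Big(\frac{1-\beta}{1-\alpha}\Big)^{1-\alpha},\qquad Q(\nu)=2\beta+2\nu(1-\beta).
\]
Since $\partial\chi/\partial\beta\ge\epsilon$, the difference $\chi-\nu$ has the sign of $\beta-\beta_\alpha$, and
\begin{equation}\label{eq:gap}
|\chi-\nu|\ge\epsilon|\beta-\beta_\alpha|.
\end{equation}

\begin{proposition}\label{prop:reduction}
Let $\kappa\coloneqq\max\{\chi,\nu\}$. Then
\[
\Mp=\frac x{p\log x}\Big(S+O\big((\log x)^{Q(\kappa)-\epsilon/4}\big)\Big),\qquad\text{where}\quad S\coloneqq\sum_{k\ge1}a_{j_k}b_{\ell_k}.
\]
\end{proposition}

\begin{proof}
We have $2^{-1/\epsilon}\le\kappa\le\epsilon^{-2}$. Take $c=\kappa+\delta$, with $\delta=\delta(\epsilon)>0$ so small that $Q(c)\le Q(\kappa)+\epsilon/4$. The attached radii satisfy $r,s\asymp1$ and $2-s\gg1$. We claim that for $|w|=r$ and \emph{every} $d\ge1$,
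\begin{equation}\label{eq:alld}
T_w(x/d)=\frac x{d\log x}\Big(G(w)+O\big(u^{r-1/2}d^{1/\log p}\big)\Big).
\end{equation}
Write $d=p^D$, so that $d^{1/\log p}=e^D$. If $D\le u/2$, the claim follows from Lemma \ref{lem:rough} with $v=u-D$, because $v^{w-1}=u^{w-1}+O(Du^{r-2})$. If $D>u/2$, then $e^D\gg(\log x)^2$, whereas $G(w)\ll u^r$ and, by \eqref{eq:trivial} with $y=x$, $T_w(x/d)\ll(x/d)u^r$. In this case the error term absorbs both sides.

Let $\Phi_\ell(y)$ count the $B\le y$ with $P^-(B)\ge p$ and $\Omega(B)=\ell$. This is the coefficient of $w^\ell$ in $T_w(y)$, so Cauchy's inequality turns \eqref{eq:alld} into
\[
\Phi_\ell(x/d)=\frac x{d\log x}\Big(b_\ell+O\big(r^{-\ell}u^{r-1/2}d^{1/\log p}\big)\Big)\qquad(\ell\ge0,\ d\ge1).
\]
The integers $n$ with $\Omega(n)=k$ and $P^{(\alpha)}(n)=p$ are exactly the products $ApB$ with $P^+(A)\le p\le P^-(B)$, $\Omega(A)=j_k$ and $\Omega(B)=\ell_k$, each arising once. Hence
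\[
\Mp=\sum_{k\ge1}\ \sum_{\substack{P^+(A)\le p\\\Omega(A)=j_k}}\Phi_{\ell_k}\Big(\frac x{Ap}\Big).
\]
Insert the estimate for $\Phi_\ell$, take out the factor $x/(p\log x)$, and note that $r^{-\ell_k}\ll s^{j_k}$ by \eqref{eq:tilt}. The main terms sum to $S$, which converges absolutely since $b_\ell\ll r^{-\ell}u^r$. The error terms sum to
\[
\ll u^{r-1/2}\sum_{P^+(A)\le p}\frac{s^{\Omega(A)}}{A^{1-1/\log p}}
=u^{r-1/2}\prod_{q\le p}\Big(1-\frac{s\,q^{1/\log p}}q\Big)^{-1}\ll u^{r-1/2}(\log p)^s.
\]
The last step, familiar from Rankin's method, follows from Mertens' estimates: for large $p$, the fraction in the product is bounded away from $1$ and equals $s/q+O(\log q/(q\log p))$. Finally, $u^{r-1/2}(\log p)^s\le(\log x)^{Q(c)-\epsilon/2}\le(\log x)^{Q(\kappa)-\epsilon/4}$.
\end{proof}

The error in Proposition \ref{prop:reduction} is admissible in both theorems, so it remains to evaluate $S$.

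\section{Proof of Theorem \ref{thm:middle}}\label{sec:middle}

For $\alpha=\frac12$ we have $\beta_\alpha=\frac15$, $Q(\chi)=2\sqrt{\beta(1-\beta)}$ and $Q(\nu)=\frac12+\frac32\beta$. The pairs $(j_k,\ell_k)$ are the pairs $(j,j)$ and $(j,j+1)$ with $j\ge0$. So, as in \cite[\S4]{RT}, $S$ is the constant term of $(1+z)F(z)G(1/z)$:
\begin{equation}\label{eq:contour}
S=\frac1{2\pi i}\oint_{|z|=s}h(z)(\log x)^{\beta z+(1-\beta)/z}\,\frac{\mathrm dz}z,\qquad h(z)\coloneqq(1+z)\eta_p(z)g_p(1/z),
\end{equation}
for any $s\in(1/p,2)$.

Suppose first that $\beta>\frac15+\epsilon$. Take $s=\sqrt{(1-\beta)/\beta}$, which stays in a compact subset of $(0,2)$. At $z=se^{i\phi}$ the power of $\log x$ equals $e^{W\cos\phi}$, where $W\coloneqq Q(\chi)L\asymp L$. As $h$ is holomorphic and bounded on an annulus of fixed width about the circle, $h(se^{i\phi})+h(se^{-i\phi})=2h(s)+O(\phi^2)$. By Laplace's method,
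\[
S=\frac1{2\pi}\int_{-\pi}^\pi\big(h(s)+O(\phi^2)\big)e^{W\cos\phi}\dd\phi=\frac{e^W}{\sqrt{2\pi W}}\big(h(s)+O(1/W)\big).
\]
In view of \eqref{eq:mertens}, this is $C_\beta(\log x)^{Q(\chi)}L^{-1/2}(1+O(1/L))$, which gives the first formula.

Now suppose that $\beta<\frac15-\epsilon$. Expand the circle in \eqref{eq:contour} to $|z|=2+\epsilon$. There $h(z)\ll1$, and the real part of the exponent is at most
\[
\beta(2+\epsilon)+\frac{1-\beta}{2+\epsilon}=Q(\nu)-\epsilon\,\frac{1-(5+2\epsilon)\beta}{4+2\epsilon}\le Q(\nu)-\epsilon^2.
\]
We cross only the pole at $z=2$, where $F$ has residue $-2F_0$. Therefore
\[
S=3F_0\,G(\tfrac12)+O\big((\log x)^{Q(\nu)-\epsilon^2}\big).
\]
By \eqref{eq:mertens} and \eqref{eq:F0}, the first term is $C(\log x)^{Q(\nu)}(1+O(1/\log p))$. Since $\epsilon^2<\epsilon/4$, the second formula follows.\qed

\section{The $\alpha$-positioned prime factor}

This section proves Theorem \ref{thm:alpha} and is independent of the previous one. We first show, uniformly for $\epsilon\le\alpha\le1-\epsilon$ and for all positive integers $H$, that \eqref{eq:upper} and \eqref{eq:lower} hold with $E$ replaced by
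\[
E_H\coloneqq\Delta_H(\kappa)+\frac H{\sqrt L}.
\]
We then choose $H$.

\medskip
\noindent\textit{The range $\beta>\beta_\alpha+\epsilon$.}
Let $s,r$ be the radii attached to $c=\chi$. By \eqref{eq:gap}, $2-s\gg1$. With $W\coloneqq Q(\chi)L\asymp L$, we have $\beta sL=\alpha W$ and $(1-\beta)rL=(1-\alpha)W$. The numbers
\[
a_j^*\coloneqq a_js^j(\log p)^{-s}\qquad\text{and}\qquad b_\ell^*\coloneqq b_\ell r^\ell u^{-r}
\]
are thus the Taylor coefficients of $\eta_p(st)e^{\alpha W(t-1)}$ and $g_p(rt)e^{(1-\alpha)W(t-1)}$. By \eqref{eq:tilt} and Lemma \ref{lem:poisson},
\[
\frac S{se^W}=\sum_{k\ge1}\theta_k\,a^*_{j_k}b^*_{\ell_k}
=\eta_p(s)g_p(r)\sum_{k\ge1}\theta_k\,\pi_{\alpha W}(j_k)\,\pi_{(1-\alpha)W}(\ell_k)+O\Big(\frac1L\Big).
\]
Here we replaced the two factors one at a time. In each step the absolute differences sum to $O(L^{-1/2})$, and the other factor is uniformly $O(L^{-1/2})$.

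Since $j_k+\ell_k=k-1$,
\[
\pi_{\alpha W}(j_k)\,\pi_{(1-\alpha)W}(\ell_k)=\pi_W(k-1)\cdot\binom{k-1}{j_k}\alpha^{j_k}(1-\alpha)^{\ell_k}.
\]
As $j_k=\alpha k+O(1)$, Stirling's formula shows that the binomial probability on the right is
\[
\frac{1+O(1/k)}{\sqrt{2\pi\alpha(1-\alpha)k}}=\frac1{\sqrt{2\pi\alpha(1-\alpha)W}}+O\Big(\frac1k+\frac{(k-W)^2}{W^2}\Big)\qquad(k\ge1),
\]
where we used $|k^{-1/2}-W^{-1/2}|\le k^{-1/2}|k-W|/W$. Summed against $\pi_W(k-1)$, the error is $O(1/W)$, because
\[
\sum_{k\ge1}\frac{\pi_W(k-1)}k\le\frac1W,\qquad\sum_{k\ge1}\pi_W(k-1)(k-W)^2=W+1.
\]
Lemma \ref{lem:average} gives $\sum_k\pi_W(k-1)\theta_k=\rho_{\chi,\alpha}+O(E_H)$. Each of $\eta_p(s)$, $g_p(r)$ and $\rho_{\chi,\alpha}$ is $\asymp1$, and so
\[
S=\frac{s\,\eta_p(s)\,g_p(r)\,\rho_{\chi,\alpha}\,e^W}{\sqrt{2\pi\alpha(1-\beta)rL}}\big(1+O(E_H)\big)
=C_{\beta,\alpha}\frac{(\log x)^{Q(\chi)}}{\sqrt L}\big(1+O(E_H)\big).
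\]
The last step uses \eqref{eq:mertens} and $\log p\ge(\log x)^\epsilon$. This proves \eqref{eq:upper} with $E_H$ in place of $E$.

\medskip
\noindent\textit{The range $\beta<\beta_\alpha-\epsilon$.}
Let $s_1,r_1$ be the radii attached to $c_1=\nu-\delta$. By \eqref{eq:gap}, we can fix $\delta=\delta(\epsilon)>0$ so that $c_1\ge\chi+\delta$ and $s_1\le\frac52$. Then $s_1-2\gg1$, and $Q(\nu)-Q(c_1)\gg1$ by \eqref{eq:Q}. As in the proof of \cite[Theorem 5.3]{MPS}, we move Cauchy's integral for $a_j$ across the pole at $2$. Taking it to $|z|=s_1$ gives
\[
a_j=F_02^{-j}+O\big(s_1^{-j}(\log p)^{s_1}\big)\qquad(j\ge0).
\]
By \eqref{eq:tilt} and the last assertion of Lemma \ref{lem:poisson}, the contribution of the error term to $S$ is
\[
\ll(\log p)^{s_1}\sum_{\ell\ge0}|b_\ell|r_1^\ell\ll(\log p)^{s_1}u^{r_1}=(\log x)^{Q(c_1)}\ll\frac{(\log x)^{Q(\nu)}}{\sqrt L}.
\]

For the main term we take $c=\nu$, whose radii are $2$ and $r=\nu^\alpha$. Now \eqref{eq:tilt} reads $2^{-j_k}=2\theta_kr^{\ell_k}$. With $V\coloneqq(1-\beta)rL\asymp L$, Lemma \ref{lem:poisson} yields
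\[
F_0\sum_{k\ge1}2^{-j_k}b_{\ell_k}=2F_0u^r\Big(g_p(r)\sum_{k\ge1}\theta_k\,\pi_V(\ell_k)+O(L^{-1/2})\Big).
\]
The function $t\mapsto\pi_V(\lfloor(1-\alpha)t\rfloor)$ is unimodal, with integral $1/(1-\alpha)$ and maximum $O(L^{-1/2})$. Hence $\sum_{k\ge1}\pi_V(\ell_k)=1/(1-\alpha)+O(L^{-1/2})$. Apply Lemma \ref{lem:average} to these weights, extended by $0$ to $k\le0$. Together with \eqref{eq:mertens} and \eqref{eq:F0}, this gives
\[
S=\frac{2F_0u^rg_p(r)\rho_{\nu,\alpha}}{1-\alpha}\big(1+O(E_H)\big)
=C_\alpha(\log x)^{Q(\nu)}\Big(1+O\Big(E_H+\frac1{\log p}\Big)\Big).
\]
This proves \eqref{eq:lower} with $E_H$ in place of $E$.

\medskip
\noindent\textit{The choice of $H$.}
If $\alpha$ is rational, let $H$ be its denominator. Then $\Delta_H=0$, and (i) follows.

If $\alpha$ is irrational, put $N\coloneqq L^{1/4}(\log L)^{3/4}$. Dirichlet's approximation theorem supplies a reduced fraction $a/H$ with $H\le N$ and $|H\alpha-a|\le1/N$. Modulo $1$, the points $(1-\alpha)(k+m)$ with $1\le m\le H$ lie within $1/H$ of the respective points $(1-\alpha)k-am/H$, which are equally spaced around the circle. The function $t\mapsto\kappa^{\{t\}}$ has variation $O(1)$ over a period, so its average over the former points differs from its integral by $O(1/H)$. (This is the Denjoy--Koksma argument.) Thus
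\[
E_H\ll\frac1H+\frac N{\sqrt L}.
\]
Irrationality forces $H\to\infty$ as $x\to\infty$, which proves (ii). By the Borel--Cantelli lemma, almost every $\alpha$ satisfies $|n\alpha-a|\gg_\alpha n^{-1}(\log2n)^{-3/2}$ for all integers $a$ and $n\ge1$. For such $\alpha$ we have $H\gg_\alpha N(\log L)^{-3/2}$, and therefore $E_H\ll_{\alpha,\epsilon}(\log L)^{3/4}L^{-1/4}$. This is (iii).

Lastly, let $\epsilon<\beta<1-\epsilon$ and $|\alpha-\beta|<\err$. For large $x$, the prime $p$ is large and $\alpha\in[\epsilon/2,1-\epsilon/2]$. On that interval the positive continuous function $\alpha-\beta_\alpha$ is $\gg1$. So we are in the first range, once $\epsilon$ is replaced by a smaller constant depending only on $\epsilon$. Take $H=1$. From $\chi=1+O(\err)$ we get $\Delta_1(\chi)\ll\err$ and $C_{\beta,\alpha}=C_{\beta,\beta}(1+O(\err))$, which gives the final assertion of Theorem \ref{thm:alpha}.\qed

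\section{Concluding Remarks}

Like those of \cite{MPS}, our theorems leave out $\beta$ near $\beta_\alpha$ and $\beta$ near $1$. The first restriction plays no part in Proposition \ref{prop:reduction}. It enters only in the evaluation of $S$, when the saddle point meets the pole at $2$. For $\alpha=\frac12$ that transition is described in \cite{Rotge}, and we have not pursued it for other $\alpha$. The second restriction is used in the proposition itself, where the factor $u^{-1/2}$ gained in Lemma \ref{lem:rough} has to save a power of $\log x$.

\end{document}
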